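\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[A Weyl law in the complex plane]{Determinants of differences of Dirichlet-to-Neumann maps and a Weyl law in the complex plane for the transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two refraction indices that agree to finite order on the boundary of a smooth domain. We compute the high-frequency asymptotics of the regularized determinant of the difference of their Dirichlet-to-Neumann maps at logarithmic distance from the real axis. The answer is the value of an optimal flow problem for the two billiards. For every pair of indices this gives a sharp upper bound for the transmission eigenvalues above a logarithmic curve. For a class of smooth random indices we show that the bound is almost surely attained, which gives the joint limit distribution of the real and imaginary parts of the eigenvalues. No symmetry or convexity is assumed.
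\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset{\bf R}^d$, $d\ge2$, be a bounded domain whose boundary $\Gamma$ is smooth, and let $\phi\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\Gamma$ near $\Gamma$. We consider strictly positive functions $n_1,n_2\in C^\infty(\overline\Omega)$ such that, for some integer $j\ge1$,
\begin{equation}\label{1.1}
n_1-n_2=\phi^j\gamma,\qquad \gamma\in C^\infty(\overline\Omega),\qquad \gamma\neq0\ \mbox{ on }\Gamma .
\end{equation}
For $\lambda^2\notin{\bf R}$ the Dirichlet-to-Neumann (DN) map $\cN_i(\lambda)$ sends $f$ to the inner normal derivative of the solution of $(\Delta+\lambda^2n_i)u=0$, $u|_\Gamma=f$. Our subject is the operator
$$T(\lambda)=\cN_1(\lambda)-\cN_2(\lambda).$$
Vodev \cite{V1} approximated each DN map, for large $\im\lambda$, by a pseudodifferential operator. Under (\ref{1.1}) the two approximations cancel, and the pseudodifferential part of $T$ has relative size $|\lambda|^{-j}$. A wave that has travelled a distance $\ell$ in $\Omega$ has size $e^{-\ell\im\lambda}$. The two effects compete when $\im\lambda$ is of order $\log|\lambda|$, and we want to compute the determinant of $T$ in that region.

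Put $n_0=n_1|_\Gamma$, $r_\sharp=|\xi'|^2/n_0$ and $B=\{r_\sharp<1\}\subset T^*\Gamma$. Integrals and volumes $|\cdot|$ on $T^*\Gamma$ refer to the symplectic measure. A point $\sigma\in B$ determines a geodesic of the metric $n_i\,dx^2$ entering $\Omega$. Let $G_i$ be the set of those $\sigma$ for which the geodesic returns to $\Gamma$ and the first return is transversal. We call this geodesic segment a chord, and denote by $\ell_i(\sigma)$ its length and by $\kappa_i(\sigma)\in B$ its end. It is classical that $G_i$ is open and of full measure, that $\kappa_i$ is symplectic, and that $\ell_i\in L^1(B)$. Also $\kappa_i^{-1}=\iota\kappa_i\iota$, where $\iota(x',\xi')=(x',-\xi')$.

A {\it flow} is a pair $p=(p_1,p_2)$ of measurable functions $B\to[0,1]$ with
\begin{equation}\label{1.2}
p_1+p_2=p_1\circ\kappa_1^{-1}+p_2\circ\kappa_2^{-1}.
\end{equation}
Thus $p_i$ is the occupation of the chords of the $i$-th medium, and mass may change medium at the boundary. For $s\ge0$ define
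\begin{equation}\label{1.3}
\cP(s)=\max_p\int_B\Big(j\big(1-|1-p_1-p_2|\big)-s(p_1\ell_1+p_2\ell_2)\Big).
\end{equation}
The function $\cP$ is convex and non-increasing, with $\cP(0)=j|B|$ and $\cP(\infty)=0$. We call the pair $(n_1,n_2)$ {\it free} if the fixed points of every non-trivial reduced word in $\kappa_1^{\pm1},\kappa_2^{\pm1}$ form a null set.

Let $0<h\ll1$ and $L=\log(1/h)$. Let $\Pi$ be the spectral projector of $-h^2n_0^{-1/2}\Delta_\Gamma n_0^{-1/2}$ for the interval $[0,2]$. For an operator $M$ on the range of $\Pi$ and $j<K\le\infty$ we set
$$D_K(M)=\frac{(2\pi h)^{d-1}}{2L}\log\det\big(h^{-2j}(M^*M+h^{2K})\big),$$
the term $h^{2K}$ being absent if $K=\infty$. For a compact interval $I\subset(0,\infty)$ we write
$$\langle f\rangle_{h,I}=\frac1{2L^2}\int_I\int_{-L^2}^{L^2}f\,dx\,ds,\qquad \lambda=h^{-1}+x+isL .$$

\begin{Theorem}\label{T1}
There are continuous functions $\cP_K$, $j<K<\infty$, which decrease to $\cP$ as $K\to\infty$, such that
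\begin{equation}\label{1.4}
D_K\big(h\Pi T(\lambda)\Pi\big)\le\cP_K(s)+o(1),\qquad h\to0,
\end{equation}
uniformly for $|x|\le L^2$ and $s\in I$. If the pair is free, then
\begin{equation}\label{1.5}
\big\langle\,|D_K(h\Pi T\Pi)-\cP_K|\,\big\rangle_{h,I}\to0 .
\end{equation}
\end{Theorem}

The function $\cP_K$ is the value of a matching problem described in Section 5. For a matrix of fixed size whose entries are generic multiples of powers of a small parameter, the order of the determinant is given by an optimal assignment; see Akian, Bapat and Gaubert \cite{ABG}. Here the size of the matrix grows and its entries cannot be chosen, so the main difficulty is to exclude cancellations. We first do this at a bounded distance from the real axis, where the problem has a limit in a von Neumann algebra. We then carry the result to logarithmic distance by a convexity argument of the kind used for Ronkin functions \cite{PR}. This requires a bound for the DN map without loss in the glancing region, which comes from the a priori estimates of \cite{V1}. No parametrix is needed in that region.

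\section{Applications to the transmission eigenvalues}

A number $\lambda\ne0$ with $\re\lambda\ge0$ is a transmission eigenvalue if there are non-zero solutions of $(\Delta+\lambda^2n_i)u_i=0$ in $\Omega$, $i=1,2$, with the same Cauchy data on $\Gamma$. For $\lambda^2\notin{\bf R}$ this means that $T(\lambda)$ is not invertible, and $\lambda$ is counted with its multiplicity as a characteristic value of $T$ (compare \cite{PV}). Put
$$N(r,s)=\#\{\lambda:\ 2\le|\lambda|\le r,\ \im\lambda>s\log|\lambda|\},\qquad c_d=\frac1{d(2\pi)^d}.$$
The following bound, proved in Section 7, requires no dynamical hypothesis.

\begin{Theorem}\label{T2}
For every pair satisfying (\ref{1.1}) and every $s>0$,
\begin{equation}\label{2.1}
\limsup_{r\to\infty}r^{-d}\int_s^\infty N(r,s')\,ds'\le c_d\,\cP(s).
\end{equation}
\end{Theorem}

Now fix a pair $(n_1,n_*)$ satisfying (\ref{1.1}). Place $\overline\Omega$ inside a cube, and let $\varphi_m$, $m\in{\bf Z}^d$, be the real trigonometric basis of the cube, with $\|\varphi_m\|_\infty=1$. Let $\omega_m$ be independent random variables, uniform on $[-1,1]$. Given $0=R_{k_0}<R_{k_0+1}<\dots\to\infty$, set
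\begin{equation}\label{2.2}
n_2=n_*+\phi^{j+1}\sum_m\alpha_m\omega_m\varphi_m,\qquad
\alpha_m=\varepsilon\langle m\rangle^{-k}\ \mbox{ for }R_k\le|m|<R_{k+1}.
\end{equation}
For $k_0$ large and $\varepsilon>0$ small, $n_2$ is smooth and positive, satisfies (\ref{1.1}), and is as close to $n_*$ in $C^\infty$ as we wish. Our main result, proved in Section 8, is the following.

\begin{Theorem}\label{T3}
Suppose that the periodic points of $\kappa_1$ form a null set. Let $k_0$ be large, $\varepsilon$ small, and each $R_{k+1}$ large enough in terms of the preceding choices. Then, with probability one,
\begin{equation}\label{2.3}
N(r,s)=-c_d\,\cP'(s)\,r^d+o(r^d),\qquad r\to\infty,
\end{equation}
for all $s>0$ at which $\cP$ is differentiable, hence for all but countably many $s$.
\end{Theorem}

At such $s$ we have $-\cP'(s)=\int_B(p_1\ell_1+p_2\ell_2)$ for every maximizer $p$ in (\ref{1.3}). So (\ref{2.3}) is a Weyl law: the eigenvalues above the curve $\im\lambda=s\log|\lambda|$ are counted by the phase space volume that the optimal flow sweeps out. The spectrum is symmetric about the real axis, so the same holds in the lower half-plane.

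\medskip\noindent
{\bf Remark.} The hypothesis on $\kappa_1$ is the usual non-periodicity condition. For $n_1=1$ it holds for generic domains \cite{PS} and for convex analytic domains \cite{SV}. In any domain it holds almost surely if $n_1$ is itself perturbed as in (\ref{2.2}), by the proof of Lemma \ref{free}.

\begin{corol}\label{cor}
Let $\bar\ell_i$ be the ergodic average of $\ell_i$ under $\kappa_2^{-1}\kappa_1$. Under the conditions of Theorem \ref{T3}, almost surely,
\begin{equation}\label{2.4}
\lim_{s\to0}\lim_{r\to\infty}r^{-d}N(r,s)=c_d\int_B\min(\bar\ell_1,\bar\ell_2)>0,
\end{equation}
where $s$ runs over the points of differentiability of $\cP$.
\end{corol}

When $n_1\ne n_2$ on $\Gamma$, the transmission eigenvalues lie in a horizontal strip \cite{V1}. Condition (\ref{1.1}), known as the degenerate isotropic case, describes an inclusion that joins the background continuously. In this case Vodev \cite{V2} proved that all eigenvalues satisfy
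\begin{equation}\label{2.5}
|\im\lambda|\le C(\re\lambda+1)^{1-\delta}
\end{equation}
for some $\delta>0$ depending on $j$; see also \cite{LV} for $j=1$, and \cite{V3} for an improvement under a concavity assumption. Together with \cite{PV}, this shows that the number of eigenvalues of modulus at most $r$ is asymptotic to $(\tau_1+\tau_2)r^d$, where $\tau_i$ is the Weyl constant of the $i$-th medium. If neither medium is trapping, then $\tau_i=c_d\int_B\ell_i$, and (\ref{2.4}) leaves the density $c_d\int_B|\bar\ell_1-\bar\ell_2|$ for the eigenvalues with $\im\lambda=o(\log|\lambda|)$.

Non-real eigenvalues escaping from the real axis along logarithmic curves are known for radial media \cite{CLM}, \cite{XYBY}. There the functions $\ell_i$ are constants of the motion, and (\ref{1.3}) reduces to $\int_B(j-s\min(\ell_1,\ell_2))_+$. We know of no earlier determination of the distribution of the imaginary parts without separation of variables. For resonances, logarithmic strings on the line are described by Newton polygons in \cite{DMW}, and the counting in logarithmic regions is related to a convex indicator function in \cite{Cu}. The idea of producing a Weyl law by a small random perturbation is due to Hager, Sj\"ostrand and Bordeaux Montrieux \cite{HS}, \cite{Sj}, \cite{BS}. As in \cite{Sj}, we use the symmetry of the operator to handle multiplicative perturbations.

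We do not know whether (\ref{2.3}) holds for every free pair, and our proof gives no explicit growth rate for the $R_k$. The distribution of the imaginary parts inside the strip of \cite{V1} also remains open.

\section{A priori estimates and reduction to a matrix}

We write $z=h\lambda$ and
$$\cR_h=\{|z-1|<c,\ \im\lambda>1\},\qquad Z=\{r_\sharp<2\},\qquad \cE=\{1<r_\sharp<2\},$$
with a small $c>0$ fixed below. The rank $N_h$ of $\Pi$ satisfies $(2\pi h)^{d-1}N_h\to|Z|$. The transpose $A^t$ is taken for the bilinear $L^2$ pairing, so that $\cN_i^t=\cN_i$. We use the semiclassical calculus of \cite{Z}. Exponents $C$ in bounds $h^{\pm C}$ depend only on $d$ and $j$.

\begin{lemma}\label{apriori}
If $\lambda\in\cR_h$, $(\Delta+\lambda^2n_i)u=\lambda V$, $f=u|_\Gamma$ and $g=h\partial_\nu u|_\Gamma$, then
$$\|u\|_{H_h^1(\Omega)}+\|g\|_{L^2(\Gamma)}\lesssim\|f\|_{H_h^1(\Gamma)}+\|V\|_{L^2(\Omega)}.$$
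\end{lemma}

\begin{proof}
Let $y=\im\lambda$. Lemma 3.1 of \cite{V1} gives $y\|u\|^2_{H^1_h}\lesssim\|f\|\|g\|+\|V\|^2$. The Rellich identity, used as in (3.18) of \cite{V1}, gives $\|g\|^2\lesssim\|f\|^2_{H_h^1}+y\|u\|^2_{H_h^1}+\|V\|^2$. Combine the two inequalities.
\end{proof}

By elliptic regularity, higher Sobolev norms obey the corresponding bounds with a polynomial loss in $h$.

In normal coordinates the equation is $h\partial_{x_1}(Jh\partial_{x_1}u)=JP_iu$, where $J$ is the volume density and $P_i$ is a tangential operator, symmetric with respect to $J\,dx'$. Let $\rho$ be a smooth branch of $\sqrt{|\xi'|^2-z^2n_0}$, even in $\xi'$, on a region where $|\rho|\gtrsim\langle\xi'\rangle$. The Riccati equation
\begin{equation}\label{ric}
h\partial_{x_1}(J\Lambda_i)+J\Lambda_i^2=JP_i
\end{equation}
has there a unique formal pseudodifferential solution whose principal symbol at $x_1=0$ is $\rho$. Transposition preserves (\ref{ric}), so $\Lambda_i$ is symmetric modulo $O(h^\infty)$.

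If $\re\rho\le-c'\langle\xi'\rangle$ on $\supp\chi$, the elliptic parametrix (see Section 5 of \cite{V1}) and Lemma \ref{apriori} give
\begin{equation}\label{ell}
h\cN_i\Op(\chi)=\Lambda_i\Op(\chi)+O(h^\infty),
\end{equation}
with a smoothing remainder. Here and below $\Lambda_i$ is evaluated at $x_1=0$. The next computation is a version of the one in \cite{V2}.

\begin{lemma}\label{symb}
The operator $h^{-j}(\Lambda_1-\Lambda_2)$ is an $h$-$\Psi$DO of order $-j-1$ with principal symbol
$$e(\rho)=j!\,\gamma z^2(-2\rho)^{-j-1}.$$
\end{lemma}

\begin{proof}
Let $\sum h^kd_k$ be the symbol of the difference for $x_1\ge0$, with $d_k$ of order $-k-1$. Subtracting the two equations (\ref{ric}), we get
$$d_0=z^2\gamma x_1^j(-2\rho)^{-1}+O(x_1^{j+1}).$$
Moreover, $(2\rho+O(x_1))d_{k+1}+\partial_{x_1}d_k$ is a linear combination of $d_0,\dots,d_k$ and their derivatives in $(x',\xi')$. By induction, $d_k=O(x_1^{j-k})$ and
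$$d_{k+1}=(-2\rho)^{-1}\partial_{x_1}d_k+O(x_1^{j-k}),\qquad k<j.$$
Setting $x_1=0$ proves the lemma.
\end{proof}

Take the branch with $\re\rho<0$, and fix $c$ so that $|\arg(e(\rho)/\gamma)|\le\pi/4$ for $|z-1|\le c$ and $r_\sharp\ge3/2$. Put $\Pi'=1-\Pi$. By (\ref{ell}), Lemma \ref{symb} and G\aa rding's inequality, the operator
$$h\Pi'T\Pi':\Pi'H_h^k\to\Pi'H_h^{k+j+1}$$
has an inverse of norm $O(h^{-j})$, for every $k$ and $\lambda\in\cR_h$. We may therefore form the Schur complement
\begin{equation}\label{schur}
M=M_h(\lambda)=h\mathcal J^tT\mathcal J=h\Pi T\mathcal J,\qquad
\mathcal J=\Pi-(\Pi'T\Pi')^{-1}\Pi'T\Pi .
\end{equation}
It is symmetric, the zeros of $\det M$ are the transmission eigenvalues in $\cR_h$ with their multiplicities, and $M^{-1}=\Pi(hT)^{-1}\Pi$. Set
$$u_h=\log|\det(h^{-j}M)|=(2\pi h)^{1-d}L\,D_\infty(M).$$

\begin{prop}\label{red}
{\rm(i)} $M$ is holomorphic and uniformly bounded on $\cR_h$. For $\psi\in C_0^\infty(Z)$ we have $M\Op(\psi)=hT\Op(\psi)+O(h^\infty)$. The same is true of $h\Pi T\Pi$.

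{\rm(ii)} For every $\epsilon>0$ we have $u_h=O_\epsilon(N_h)$ on $\cR_h\cap\{\im z\ge\epsilon\}$.

{\rm(iii)} We have $u_h-u_{h'}=O(N_h)$ on $\cR_h\cap\cR_{h'}$.
\end{prop}

\begin{proof}
By (\ref{ell}) and transposition, $hT\Pi'$ and $h\Pi'T$ are $O(h^j)$ from $H_h^k$ to $H_h^{k+j+1}$, and $\Pi'T\Op(\psi)=O(h^\infty)$. Hence $\mathcal J=O(1):L^2\to H_h^k$, and (i) follows from Lemma \ref{apriori}.

If $\im z\ge\epsilon$, then (\ref{ell}) holds with $\chi=1$ and $e(\rho)$ is elliptic. So $h^{-j}M$ and its inverse are bounded, which gives (ii).

Let $h'<h$. Up to the factor $h/h'$, the matrix $M_h$ is the Schur complement in $M_{h'}$ of the block on the range of $\Pi_{h'}-\Pi_h$. This block is itself a Schur complement of $h'\Pi_h'T\Pi_h'$. Thus it is $O(h^j)$ and its inverse is $O(h^{-j})$, which gives (iii).
\end{proof}

\section{Parametrix construction along a chord}

In this section $\lambda=h^{-1}+x+iy$ with $|x|\le2L^2$ and $1<y=O(L)$. On $B\cup\cE$ let $\rho_0$ be the branch with negative real part, and on $B$ let $\rho_1=-\rho_0$. Denote by $\Lambda_i^0,\Lambda_i^1$ the corresponding solutions of (\ref{ric}). In principal symbols we may replace $z$ by $1+i0$, with an error $O(h^{1/2})$.

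\begin{lemma}\label{chord}
Let $0\le\chi\in C_0^\infty(G_i\cup\cE)$ and $E_i^0=\Op(\chi)$. There is an $h$-Fourier integral operator $E_i^1$, associated with the restriction of $\kappa_i$ to $B\cap\supp\chi$, such that
\begin{equation}\label{4.1}
h\cN_i(E_i^0+E_i^1)=\Lambda_i^0E_i^0+\Lambda_i^1E_i^1+O(h^\infty).
\end{equation}
Its amplitude is $e^{i\zeta\ell_i}$ times a symbol, where $\zeta=(z^2-1)/2h=x+iy+O(hL^4)$. The leading part of this symbol has modulus $\chi$ times a smooth positive function on $G_i$.
\end{lemma}

\begin{proof}
The part of $\chi$ supported in $\cE$ is covered by (\ref{ell}). By a partition of unity we may assume that $\chi$ is supported near one point of $G_i$. Extend $n_i$ across $\Gamma$ and write the equation as $(P-h\zeta)u=0$, with $P=(-h^2n_i^{-1}\Delta-1)/2$. Near the bicharacteristic segment over the chord, an elliptic Fourier integral operator $\mathcal F$ conjugates $P$ to $hD_t$, where $t$ is the length from the initial point. The microlocal solutions are $u=\mathcal F(e^{it\zeta}v)$, with $v$ independent of $t$. We cut them off just beyond the two ends of the chord, which gives solutions in $\Omega$ modulo $O(h^\infty)$.

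The chord meets $\Gamma$ only at its ends, and does so transversally. Hence the traces of $u$ at the two ends are given by elliptic Fourier integral operators applied to $v$, with the factors $1$ and $e^{i\zeta\ell_i}$. The stationary phase expansions are in powers of $h\zeta^2$, $h\zeta$ and $h$, which are all $O(hL^4)$. Choose $v$ so that the first trace is $E_i^0f$, and call the second trace $E^1_if$.

By (\ref{ric}), the equation factors with the right factor $h\partial_{x_1}-\Lambda_i^0$ at the first end, and $h\partial_{x_1}-\Lambda_i^1$ at the second. In each case the left factor is elliptic on the wave front set of $u$. So the right-hand side of (\ref{4.1}), applied to $f$, is $h\partial_\nu u$. Lemma \ref{apriori} allows us to pass to the exact solution.
\end{proof}

A derivative of $e^{i\zeta\ell_i}$ costs only $L^2$. Therefore Egorov's theorem applies to $E_i^1$, and
\begin{equation}\label{4.2}
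\|E_i^1\Op(\psi)\|\lesssim\sup_{B\cap\supp\psi}e^{-y\ell_i}+O(h^\infty).
\end{equation}

We will need the dependence of these constructions on $n_2$. In the expansions of Sections 3 and 4, the term of order $h^k$ involves $O(k)$ derivatives of the coefficients, and the estimate of the remainder involves a fixed number more. Hence there is $C_0$, depending only on $d$ and $j$, with the following property.

\medskip\noindent
(U) {\it If $K>j$ and $O(h^\infty)$ is replaced by $O(h^K)$, then the $L^2$ estimates in Lemma \ref{symb}, Proposition \ref{red}(i) and this section are uniform for smooth $\gamma$ near any given $\gamma^0$ in $C^\nu(\overline\Omega)$, $\nu\ge C_0K$.}

\section{A matching problem}

Extend $\kappa_i$ to $Z$ by the identity on $\cE$. For $a,b\in\{0,1\}$ and $s,t>0$ put
$$c_{ab}=t\delta_{ab}+sa\,\ell_1+sb\,\ell_2\circ\kappa_2^{-1}.$$
A {\it matching} is a family of four non-negative measurable functions $q_{ab}$ on $Z$, of which only $q_{00}$ may be non-zero on $\cE$, such that
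\begin{equation}\label{5.1}
\sum_{a,b}q_{ab}\circ\kappa_1^{-a}\le1,\qquad \sum_{a,b}q_{ab}\circ\kappa_2^{b}\le1 .
\end{equation}
One may think of $q_{ab}(\sigma)$ as the weight of the matrix entry in row $\kappa_1^a\sigma$ and column $\kappa_2^{-b}\sigma$. Define
$$W(s,t,K)=\max_q\int_Z\sum_{a,b}q_{ab}(K-c_{ab}),\qquad
\cP_K(s)=W(s,j,K)-(K-j)|Z|.$$
The maximum exists by weak$^*$ compactness, and $W$ is convex.

\begin{lemma}\label{LP}
{\rm(i)} For a continuous function $g\ge0$ on $\overline Z$ let
$$\hat g=\max_{a,b}\ (K-c_{ab}-g\circ\kappa_1^a)_+\circ\kappa_2^b,$$
where only $a=b=0$ is allowed on $\cE$. Then $W=\inf_g\int_Z(g+\hat g)$.

{\rm(ii)} $W$ is upper semicontinuous as a function of $n_2\in C^2(\overline\Omega)$.

{\rm(iii)} $\cP_K$ decreases to $\cP$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the compact convex set of those $q$ which satisfy the second inequality in (\ref{5.1}). Then
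$$W=\max_{q\in\mathcal C}\inf_g\int_Z\Big(g+\sum q_{ab}(K-c_{ab}-g\circ\kappa_1^a)\Big).$$
The minimax theorem gives (i). For fixed $g$, the function $\hat g$ is bounded by $K$ and, at almost every point, depends continuously on $n_2$. This gives (ii).

We have
$$\cP_K(s)=\max_q\int_Z\Big(j-\sum q_{ab}c_{ab}-K\big(1-\sum q_{ab}\big)\Big),$$
and $\int_Z(1-\sum q_{ab})\ge0$. By compactness, $\cP_K$ decreases to the maximum of $\int_Z(j-\sum q_{ab}c_{ab})$ over the matchings with equality in (\ref{5.1}). The set $\cE$ contributes nothing to this integral. On $B$ put
$$p_1=q_{10}+q_{11},\qquad p_2=(q_{01}+q_{11})\circ\kappa_2 .$$
The equalities in (\ref{5.1}) say that both sides of (\ref{1.2}) equal $1+q_{11}-q_{00}$. So $p$ is a flow and $q_{00}+q_{11}\ge|1-p_1-p_2|$. Conversely, any flow is obtained, with equality here, from
$$q_{11}=(p_1+p_2-1)_+,\quad q_{00}=(1-p_1-p_2)_+,\quad q_{10}=p_1-q_{11},\quad q_{01}=p_2\circ\kappa_2^{-1}-q_{11}.$$
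This proves (iii).
\end{proof}

\begin{lemma}\label{round}
For every matching $q$ there are a measure-preserving map $\widetilde Z\to Z$, measure-preserving bijections of $\widetilde Z$ lifting $\kappa_1$ and $\kappa_2$, and a matching $Q$ on $\widetilde Z$ with values in $\{0,1\}$ whose conditional expectation is $q$.
\end{lemma}

\begin{proof}
The row and column sums of the matrix $q(\sigma)$ are at most one. So it is the mean of a random partial permutation matrix, whose law $\pi_\sigma$ can be chosen measurably. By (\ref{5.1}) we can couple $\pi_\sigma$ and $\pi_{\kappa_1\sigma}$ so that row $1$ of the first matrix and row $0$ of the second are never both non-zero. Likewise we couple $\pi_\sigma$ and $\pi_{\kappa_2\sigma}$ so that column $0$ of the first and column $1$ of the second are never both non-zero.

Let the free group ${\bf F}_2$, with generators $g_1,g_2$, act through $\kappa_1,\kappa_2$. Its Cayley graph, with edges $\{v,g_iv\}$, is a tree. For each $\sigma$ there is therefore a unique Markov field $(Q_v)_{v\in{\bf F}_2}$ with vertex laws $\pi_{v\sigma}$ and with the above couplings on the edges. Let $\widetilde Z$ be the space of pairs $(\sigma,(Q_v))$. Lift $\kappa_i$ to the map $(\sigma,(Q_v))\mapsto(\kappa_i\sigma,(Q_{vg_i}))$, and let $Q$ be the matrix at the identity element.
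\end{proof}

\section{Proof of Theorem \ref{T1}}

We prove a version in which the index may depend on $h$.

\begin{Theorem}\label{T4}
Fix $j<K<\infty$ and $\nu\ge C_0K$. Along a sequence $h\to0$, let smooth functions $\gamma^h$ converge to $\gamma^0$ in $C^\nu$, where $\gamma^0\ne0$ on $\Gamma$ and $n_1-\phi^j\gamma^0>0$. Let $M$ be either (\ref{schur}) or $h\Pi T\Pi$, formed with $\gamma^h$, and let $\cP_K$ be formed with $\gamma^0$. Then (\ref{1.4}) holds for $D_K(M)$. If the limit pair is free, then (\ref{1.5}) holds as well.
\end{Theorem}

We will work with
$$F(A,\eta)=\tfrac12(2\pi h)^{d-1}\log\det(1+|\eta|^{-2}A^*A).$$
This is a plurisubharmonic function of $A/\eta$, and
$$D_K(M)=L^{-1}F(M,h^K)-(K-j)|Z|+o(1).$$

Fix $\epsilon>0$. Choose an even function $\chi\in C_0^\infty((G_1\cap G_2)\cup\cE)$ with $0\le\chi\le1$, equal to $1$ on an open set of measure at least $|Z|-\epsilon$. Constants $C$ below are independent of $\epsilon$, and constants $C_\epsilon$ need not be. Put $E_i=E_i^0+E_i^1$ and $e_b=e(\rho_b)$.

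Choose $h$-$\Psi$DOs $A,A'$, independent of $\lambda$ and with symbols in $C_0^\infty(B\cup\cE)$, such that $A+A'\Lambda_2^b$ has principal symbol $e_b$ on a large compact set. We require this for $b=0,1$ in $B$, which is possible since $\rho_0\neq\rho_1$, and for $b=0$ in $\cE$. The compact set is to contain a neighbourhood of $\supp\chi$ and of its images under $\kappa_i^{\pm1}$. For $|w|\le1$ set
$$M_w=M+(w-h^j)\Pi(A+A'h\cN_2)\Pi .$$
This family is holomorphic in $(\lambda,w)$, it is bounded by Lemma \ref{apriori}, and $M_{h^j}=M$. By (\ref{4.1}) and the symmetry of $\cN_1$ and $\Lambda_1^a$,
\begin{equation}\label{6.1}
X:=E_1^tM_wE_2=\sum_{a,b}(E_1^a)^tS_{ab}E_2^b+O(h^K),
\end{equation}
where $S_{ab}=\Lambda_1^a-\Lambda_2^b+(w-h^j)(A+A'\Lambda_2^b)$. Lemma \ref{symb} shows that, microlocally on the relevant sets,
\begin{equation}\label{6.2}
S_{ab}=\Op(\rho_a-\rho_b+we_b)+O(h^{1/2}),\qquad S_{aa}=O(|w|+h^{j+1/2}).
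\end{equation}
Note that $(E_1^1)^t$ is associated with $\iota\kappa_1^{-1}\iota=\kappa_1$. It carries the same factor $e^{-y\ell_1}$ as $E_1^1$, since a chord and its reverse have equal length.

\begin{lemma}\label{upper}
Let $|t-j|\le1/2$ be fixed. For small $h$, uniformly in $|w|=h^t$, $|x|\le2L^2$, $y=sL$ and $s\in I$, we have
$$F(M_w,h^K)\le L\,(W(s,t,K)+C\epsilon).$$
\end{lemma}

\begin{proof}
It is enough to consider $s$ near a fixed value. Take $g$ with $\int(g+\hat g)\le W+\epsilon$. On an open set of full measure, the maps $\kappa_1^a\kappa_2^b$ and the functions $c_{ab}\circ\kappa_2^b$ and $\hat g$ are continuous. In this set, and in the interior of $\{\chi=1\}$, choose finitely many smooth functions $0\le\psi_k\le1$ with small disjoint compact supports, so that the sets $\{\psi_k=1\}$ have total measure at least $|Z|-2\epsilon$.

Let $V_k$ be the spectral subspace for $[1/2,\infty)$ of a self-adjoint quantization of $\psi_k$. Its elements are microlocalized in $\supp\psi_k$, so these spaces are orthogonal modulo $O(h^\infty)$. Moreover
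$$|\{\psi_k=1\}|-o(1)\le(2\pi h)^{d-1}\dim V_k\le|\supp\psi_k|+o(1).$$
Let $g_k,\hat g_k$ be the minima of $g,\hat g$ on $\supp\psi_k$, and let $v\in V_k$, $v'\in V_l$ be unit vectors. The $(a,b)$ term of $\langle Xv,v'\rangle$ is $O(h^K)$ unless $\kappa_1^a\kappa_2^b$ maps some $\sigma\in\supp\psi_k$ close to $\supp\psi_l$. In that case it is $O(h^{c_{ab}(\kappa_2^b\sigma)-\epsilon/2})$ by (\ref{4.2}) and (\ref{6.2}). By the definition of $\hat g$, if the supports are small enough,
$$|\langle Xv,v'\rangle|\le C_\epsilon h^{K-g_l-\hat g_k-\epsilon}.$$

Let $X_V$ be the compression of $X$ to $V=\bigoplus V_k$. We have shown that
$$h^{-K}X_V={\rm diag}(h^{-g_l})\,X'\,{\rm diag}(h^{-\hat g_k}),\qquad\|X'\|\le C_\epsilon h^{-\epsilon}.$$
Since $g,\hat g\ge0$, Horn's inequality for products of singular values gives $F(X_V,h^K)\le L(W+C\epsilon)$.

Finally, $\|E_i^1\|=o(1)$, so $\Pi E_2$ and $\Pi(E_1^t)^*$ equal the identity plus $o(1)$ on $V$. The images of $V$ have codimension at most $C\epsilon N_h$ in the range of $\Pi$. By interlacing, the singular values of $M_w$, apart from $C\epsilon N_h$ of them, are bounded by twice those of $X_V$. The exceptional ones are $O(1)$ and contribute at most $C\epsilon L$ to $F$.
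\end{proof}

Taking $w=h^j$ and letting $\epsilon\to0$, we obtain (\ref{1.4}). From now on the limit pair is free, $s$ is fixed, and $W=W(s,j,K)$.

\begin{lemma}\label{fixed}
Let $\beta\ge C_\epsilon$ be fixed, $y=s\beta$, $|w|=e^{-j\beta}$ and $\eta=e^{-K\beta}$. Then, uniformly in $\arg w$ and $|x|\le2L^2$,
$$\liminf_{h\to0}F(M_w,\eta)\ge\beta(W-C\epsilon)-C_\epsilon,$$
with $C_\epsilon$ independent of $\beta$.
\end{lemma}

\begin{proof}
The $E_i$ are bounded, so $F(M_w,\eta)\ge F(X,\eta)-C_\epsilon$. Consider the crossed product $L^\infty(Z)\rtimes{\bf F}_2$. It is generated by $L^\infty(Z)$ and unitaries $U_1,U_2$ with $U_ifU_i^*=f\circ\kappa_i^{-1}$. Its trace $\tau$ is the integral on $L^\infty(Z)$, and vanishes on the product of a function with a non-trivial reduced word in the $U_i^{\pm1}$.

Put $\mu_0=\mu_0'=\chi$. Let $\mu_1$ be the modulus of the leading amplitude of $(E_1^1)^t$ as a function of the initial point, and $\mu_1'$ that of $E_2^1$ as a function of the final point. They vanish on $\cE$, and on $B$
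$$\mu_1\asymp(\chi\circ\kappa_1)e^{-y\ell_1},\qquad \mu_1'\asymp(\chi e^{-y\ell_2})\circ\kappa_2^{-1}.$$
Define
$${\bf X}=\sum_{a,b}U_1^aY_{ab}U_2^b,\qquad Y_{ab}=\mu_a(\rho_a-\rho_b+we_b)\mu_b' .$$
We claim that
\begin{equation}\label{6.3}
F(X,\eta)\to{\bf F}({\bf X}):=\tfrac12\tau\log(1+\eta^{-2}{\bf X}^*{\bf X}).
\end{equation}
By polynomial approximation it suffices to compare the traces of monomials. Modulo $o(1)$ in norm, $E=(E_1^1)^t$ satisfies
$$\Op(f)E=E\Op(f\circ\kappa_1),\quad E^*E=\Op(\mu_1^2),\quad EE^*=\Op(\mu_1^2\circ\kappa_1^{-1}).$$
These are the relations satisfied by $U_1\mu_1$. In the same way $E_2^1$ corresponds to $\mu_1'U_2$. A monomial whose word is trivial in ${\bf F}_2$ thus reduces to a $\Psi$DO with the same symbol as in the crossed product. Any other monomial is a compactly microlocalized Fourier integral operator whose fixed points form a null set. Its trace is $o(h^{1-d})$, as one sees by cutting out a neighbourhood of that set of small measure. This proves (\ref{6.3}).

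Take an optimal matching $q$, and replace $q_{ab}(\sigma)$ by $0$ unless $\chi(\kappa_1^a\sigma)=\chi(\kappa_2^{-b}\sigma)=1$. By (\ref{5.1}) its value decreases by at most $2K\epsilon$. Apply Lemma \ref{round} and regard ${\bf X}$ as an element of $L^\infty(\widetilde Z)\rtimes{\bf F}_2$. This does not change ${\bf F}({\bf X})$.

For $\zeta\in{\bf C}$ let $r_a$ be the function equal to $1$ where row $a$ of $Q$ is non-zero and to $\zeta$ elsewhere. Define $r_b'$ in the same way from the columns, and put
$${\bf X}(\zeta)=\sum_{a,b}U_1^ar_aY_{ab}r_b'U_2^b .$$
For $|\zeta|=1$, the substitution $U_1\mapsto r_0^{-1}U_1r_1$, $U_2\mapsto r_1'U_2(r_0')^{-1}$ defines a trace-preserving automorphism that fixes $L^\infty(\widetilde Z)$. It takes ${\bf X}$ to $r_0^{-1}{\bf X}(\zeta)(r_0')^{-1}$. So the subharmonic function ${\bf F}({\bf X}(\zeta))$ is constant on the unit circle, and
$${\bf F}({\bf X})\ge{\bf F}({\bf X}(0)).$$

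At $\zeta=0$, the inequalities (\ref{5.1}) for $Q$ say that $r_0U_1r_1=0$ and $r_1'U_2r_0'=0$. Hence the row $(r_0,U_1r_1)$ and the column $(r_0',r_1'U_2)$ are partial isometries. The non-zero singular values of ${\bf X}(0)$ are therefore distributed as those of the matrix function $Y^Q$, obtained from $Y$ by keeping the rows and columns used by $Q$. This is a square matrix of size $k\in\{0,1,2\}$, and
$$|\det Y^Q|\ge C_\epsilon^{-1}\exp\Big(-\beta\sum Q_{ab}c_{ab}\Big).$$
For $k=1$ this holds because $e_b\neq0$ and $\rho_0\ne\rho_1$. For $k=2$ we use that $\det(\rho_a-\rho_b+we_b)=4\rho_0^2+O(w)$ and $c_{01}+c_{10}\le c_{00}+c_{11}$. Consequently
$${\bf F}({\bf X}(0))\ge\int_{\widetilde Z}\log\big(\eta^{-k}|\det Y^Q|\big)\ge\beta\int_Z\sum q_{ab}(K-c_{ab})-C_\epsilon,$$
and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T4}]
Let $0\le\psi\in C_0^\infty(-2,2)$ have integral one and be positive on $[-1,1]$. Means in $x$ are now taken with the weight $L^{-2}\psi(x/L^2)$. For $2/s\le\beta\le L$ put
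$$\Phi(\beta,x,\theta)=F\big(M_{e^{i\theta-j\beta}}(h^{-1}+x+is\beta),e^{-K\beta}\big),$$
and let $f(\beta)$ be its mean in $x$ and $\theta$. The function $\Phi$ is subharmonic in complex $\beta$, that is,
$$\partial_\beta^2\Phi+(s\partial_x+j\partial_\theta)^2\Phi\ge0 .$$
Since $0\le\Phi\le C_\epsilon L$, integration by parts gives $f''\ge-C_\epsilon L^{-3}$. Since $M_w$ is bounded, $f(2/s)\le C_\epsilon$. By Lemma \ref{fixed}, the slope of $f$ between $2/s$ and a large fixed $\beta$ is at least $W-C\epsilon$ for small $h$. It follows that
\begin{equation}\label{6.4}
f(L)\ge L(W-C\epsilon).
\end{equation}

It remains to pass from the mean in $\theta$ to $\theta=0$. Suppose that $W(s,t,K)$ is differentiable in $t$ at $t=j$, with derivative $W_t$. Then $W(s,j\pm\delta,K)\le W\pm\delta W_t+\delta\varrho(\delta)$, where $0\le\varrho(\delta)\to0$ as $\delta\to0$. For fixed $x$ and $y=sL$, the function
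$$v(w)=L\big(W+\delta\varrho(\delta)+C\epsilon\big)-W_t\log|w|-F(M_{h^jw},h^K)$$
is superharmonic in the annulus $h^\delta\le|w|\le h^{-\delta}$. By Lemma \ref{upper} it is non-negative on the boundary, and hence everywhere. A perturbation of norm $O(h^K)$ changes $F(\cdot,h^K)$ by $O(1)$, so $v(w)\ge v(1)-C_\epsilon$ for $|w-1|\le h^K$. The function
$$H(w)=\tfrac12\delta L-1+\tfrac12\log|w|-\log|w-1|$$
is harmonic off this disc. It is non-positive on the boundary of the annulus, and at most $(K+1)L$ on the boundary of the disc. By the maximum principle, outside the disc,
$$v\ge(v(1)-C_\epsilon)_+\frac{H}{(K+1)L}.$$
The mean of $H$ on the unit circle is $\delta L/2-1$, and the arc inside the disc contributes $o(1)$. Hence
$$v(1)\le C_\epsilon+\frac C\delta\int_0^{2\pi}v(e^{i\theta})\,d\theta .$$
By (\ref{6.4}), the mean of $v(1)$ in $x$ is at most $CL(\varrho(\delta)+\epsilon/\delta)$ for small $h$. Now $v(1)\ge(LW-F(M,h^K))_+$, and this quantity depends on neither $\epsilon$ nor $\delta$. We let $h\to0$, then $\epsilon\to0$, then $\delta\to0$. Together with (\ref{1.4}), this shows that $D_K(M)\to\cP_K(s)$ in the mean in $x$.

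Since $W$ is convex and homogeneous of degree one in $(s,t,K)$, it is differentiable at $(s,j,K')$ for almost every $(s,K')$. By dominated convergence, (\ref{1.5}) holds for almost every $K'\in(j,K)$. Both $D_{K'}$ and $\cP_{K'}$ are uniformly Lipschitz in $K'$, so it holds for $K$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

From now on $M$ is the matrix (\ref{schur}), and sums run over the transmission eigenvalues.

\begin{lemma}\label{jensen}
Let $\psi\in C_0^\infty(1-c/4,1+c/4)$. Uniformly for $s\in I$,
$$2\pi\sum_\lambda\psi(h\re\lambda)(\im\lambda-sL)_+=\int\psi(hx)u_h(x+isL)\,dx+o(h^{-d}L).$$
\end{lemma}

\begin{proof}
For a suitable $C$, the function $CN_hL-u_h$ is non-negative and superharmonic on $\cR_h$. By Proposition \ref{red}(ii) it is $O(N_hL)$ at the point $\lambda_0=(1+ic/2)/h$. For $2\le y\le c/4h$, the harmonic measure of $\cR_h\cap\{\im\lambda>y\}$ at $\lambda_0$ has density $\gtrsim h$ on the segment $|hx-1|\le c/4$. Therefore
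\begin{equation}\label{7.1}
\int_{|hx-1|\le c/4}|u_h(x+iy)|\,dx\lesssim h^{-d}L .
\end{equation}

Let $\vartheta\in C_0^\infty(-c/4,c/4)$ equal $1$ near $0$, and pair $\Delta u_h=2\pi\sum\delta_\lambda$ with the function $\psi(hx)(y-sL)_+\vartheta(hy)$. By (\ref{2.5}), $\vartheta=1$ at all the eigenvalues involved when $h$ is small. The Laplacian of this test function is $\psi(hx)\delta(y-sL)+O(h^2y)$. By (\ref{7.1}), the region $y\le\epsilon/h$ contributes $O(\epsilon^2h^{-d}L)$ to the error. By Proposition \ref{red}(ii), the rest contributes $O_\epsilon(h^{-d})$.
\end{proof}

Take $\psi\ge0$. At the point $x+isL$ we apply Proposition \ref{red}(iii) with $h'=1/x$, the inequality $D_\infty\le D_K$, and Theorem \ref{T4}. Letting $K\to\infty$ afterwards, we get
\begin{equation}\label{7.2}
\limsup_{h\to0}h^d\sum_\lambda\psi(h\re\lambda)\Big(\frac{\im\lambda}L-s\Big)_+\le\frac{\cP(s)}{(2\pi)^d}\int\psi(x)x^{d-1}dx .
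\end{equation}
By (\ref{2.5}) we may replace $\re\lambda$ by $|\lambda|$ and $L$ by $\log|\lambda|$, at the cost of arbitrarily small changes of $\psi$ and $s$. Since
$$\int_s^\infty N(r,s')\,ds'=\sum_{2\le|\lambda|\le r}\Big(\frac{\im\lambda}{\log|\lambda|}-s\Big)_+,$$
summation over a geometric sequence of values of $h$ proves (\ref{2.1}). \qed

\medskip
The same argument gives the criterion used in the next section.

\begin{prop}\label{crit}
Suppose that for every $I$ we have $\langle|D_\infty(M)-\cP|\rangle_{h,I}\to0$ as $h\to0$ with $1/h\in{\bf N}$. Then (\ref{2.3}) holds wherever $\cP$ is differentiable.
\end{prop}

\begin{proof}
Cover the support of $\psi(hx)$ by windows $|x-k|\le\log^2k$, $k\in{\bf N}$, with bounded overlap, and use Proposition \ref{red}(iii) in each of them. Then Lemma \ref{jensen} shows that (\ref{7.2}), integrated over any interval of $s$, holds with a limit and an equality. Both sides are monotone in $s$ and $\cP$ is continuous, so this is true for each $s$. Hence
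$$r^{-d}\int_s^\infty N(r,s')\,ds'\to c_d\cP(s).$$
These functions of $s$ are convex, so their one-sided derivatives converge wherever the limit is differentiable.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We have to check that the pair is free, and then remove the term $h^{2K}$ from the determinant.

\begin{lemma}\label{free}
Let $n_2$ be given by (\ref{2.2}) with any small positive weights such that $\sum\alpha_m\langle m\rangle^4<\infty$. If the periodic points of $\kappa_1$ form a null set, then $(n_1,n_2)$ is almost surely free.
\end{lemma}

\begin{proof}
Fix $\sigma\in B$ and a word $v$. Consider the parameters $\omega$ for which the trajectory from $\sigma$ that follows $v$ is defined, is closed, and contains an $n_2$-chord that is traversed only once as an unoriented segment. Choose a simple point of this chord that lies on no other $n_2$-chord of the trajectory. A perturbation of $n_2$ concentrated near this point, with gradient transversal to the chord, deflects the ray, and so moves $v\sigma$ to first order. The first variation is linear and continuous in the perturbation. Expanding in a Fourier series, we find $m$ with $\partial(v\sigma)/\partial\omega_m\ne0$.

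For each $m$, the parameters of this kind meet every line in the direction $\omega_m$ in a countable set. Hence they have probability zero. By Fubini's theorem, almost surely the initial points of all such closed trajectories form a null set.

Suppose now that a non-trivial reduced word fixes a set of positive measure. Passing to a subword, we get a set of positive measure of closed trajectories without repeated vertices. By the hypothesis on $\kappa_1$, they contain $n_2$-chords. Two $n_2$-chords of such a trajectory can coincide only with opposite orientations. In that case $\iota v'\sigma'=\sigma'$ for some vertex $\sigma'$ and some word $v'$. The map $\iota v'$ is anti-symplectic, so its differential is nowhere the identity, and its fixed points form a null set. Thus almost all these trajectories are of the kind excluded above.
\end{proof}

\begin{lemma}\label{wegner}
There are $C_1,C_2$, depending only on $d$ and $j$, with the following property. For any choice of the $R_k$ in (\ref{2.2}), put
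$$\alpha(h)=\min_{|m|\le h^{-C_1}}\alpha_m,\qquad \Xi_h(\lambda)=\log^+\big(h^{C_2}\alpha(h)^4\|M(\lambda)^{-1}\|\big).$$
Then almost surely $\langle\Xi_h\rangle_{h,I}\to0$ for every $I$, as $h\to0$ with $1/h\in{\bf N}$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\cR_h$. Let $\mathcal K$ be the Poisson operator of the second medium, and $P=\mathcal K\mathcal J$. Then $P=O(h^{-C}):L^2(\Gamma)\to C^1(\overline\Omega)$ and $\Pi(Pf|_\Gamma)=\Pi f$.

Replace $n_2$ by $n_2+t\phi^{j+1}v$, where $\|v\|_\infty\le2$. The Dirichlet resolvent and the operators
$$\mathcal K:L^2(\Gamma)\to L^2(\Omega),\qquad \phi^{j+1}\mathcal K:H^{-j-1}(\Gamma)\to L^2(\Omega)$$
have norms $O(h^{-C})$. By Green's formula, $T:L^2\to H^{j+1}$ changes holomorphically, and by $O(h^{j+1})$, for complex $t$ with $|t|\le\delta:=h^C$. So $M$ is holomorphic and bounded in this disc, and at $t=0$
$$\partial_tM=-h\lambda^2P^t\phi^{j+1}vP .$$

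Let $\mathcal A_l$ be the event $2^l\le\|M^{-1}\|<2^{l+1}$. On $\mathcal A_l$ let $G$ be the kernel of $PM^{-1}P^t$, and put
$$H(x,x')=\phi(x)^{j+1}\phi(x')^{j+1}G(x,x')^2 .$$
Since $G$ is symmetric, at $t=0$ we have
\begin{equation}\label{8.1}
\partial_t^2\log\det M=-h^2\lambda^4\iint H(x,x')v(x)v(x')\,dx\,dx'+O(h^{-C}2^l).
\end{equation}
The $C^1$ norm of $G$ is $O(h^{-C}2^l)$. Also $\sup_{\Gamma\times\Gamma}|G|\gtrsim2^l$, because $M^{-1}$ is the compression by $\Pi$ of the boundary value of $G$. Moving a distance $h^C$ into $\Omega$, we find that $\sup|H|\ge h^C4^l$. The extension of $H$ by zero has Lipschitz constant $O(h^{-C}4^l)$.

Approximating $H$ by its Fej\'er means, we obtain a Fourier coefficient of modulus at least $h^C4^l$, with frequencies $|m|,|m'|\le h^{-C_1}$. Suppose that $2^l\ge h^{-C'}$ with $C'$ large. By polarization and (\ref{8.1}), one of the functions $v=\varphi_m$, $\varphi_{m'}$, $\varphi_m+\varphi_{m'}$ gives
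\begin{equation}\label{8.2}
|\partial_t^2\log\det M|\ge h^C4^l .
\end{equation}

Consider the line in such a direction through a point of $\mathcal A_l$. The function $\det M$ is bounded by $C^{N_h}$ for $|t|\le\delta$, and its modulus at $t=0$ is at least $2^{-(l+1)N_h}$. By the inequalities of Jensen and Borel--Carath\'eodory, it has $O(lN_h)$ zeros $t_i$ in $|t|\le\delta/2$, and
$$|\partial_t^2\log\det M|\le\sum_i|t-t_i|^{-2}+O(lN_h\delta^{-2}),\qquad |t|\le\delta/4 .$$
So the real $t$ with $|t|\le\delta/4$ at which (\ref{8.2}) holds form a set of length $O(h^{-C}l^{3/2}2^{-l})$. The part of a line lying in $\mathcal A_l$ is covered by $O(1/\delta)$ such intervals, and there are $O(h^{-C})$ directions. Fubini's theorem in the one or two coordinates involved gives
$${\bf P}(\mathcal A_l)\le h^{-C}\alpha(h)^{-2}2^{-l/2},\qquad 2^l\ge h^{-C'}.$$

If $C_2$ is large, the expectation of $\Xi_h(\lambda)$ on the event $\det M(\lambda)\ne0$ is therefore $O(h^2)$. For each $\omega$ the zeros of $\det M$ are discrete, by Proposition \ref{red}(ii). Hence the expectation of $\langle\Xi_h\rangle_{h,I}$ is $O(h^2)$, which is summable over $1/h\in{\bf N}$.
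\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\nu_k=k-d-1$, $K_k=\nu_k/C_0$ and $I_k=[1/k,k]$. Take $k_0$ so large that $K_{k_0}>2j$ and $\nu_{k_0}\ge4$. Suppose that $R_{k_0},\dots,R_k$ have been chosen. Let $\gamma^{(k)}\in C^{\nu_k}$ be the random function obtained from (\ref{1.1}) and (\ref{2.2}) with $R_{k+1}=\infty$. By Lemma \ref{free} it almost surely defines a free pair.

For every $\gamma^0\in C^{\nu_k}$ that defines a free pair, there is $\delta(\gamma^0)>0$ such that
\begin{equation}\label{8.3}
\big\langle(\cP-D_{K_k}(M))_+\big\rangle_{h,I_k}\le1/k
\end{equation}
for all $h\le\delta(\gamma^0)$ and all smooth $\gamma$ with $\|\gamma-\gamma^0\|_{C^{\nu_k}}<2\delta(\gamma^0)$. Here both $\cP$ and $M$ are formed with $\gamma$. Indeed, if $\gamma^h\to\gamma^0$, then Lemma \ref{LP} shows that the upper limit of $\cP$ for $\gamma^h$ is at most $\cP_{K_k}$ for $\gamma^0$. A sequence violating (\ref{8.3}) would thus contradict Theorem \ref{T4}.

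Let $\mathcal U_\delta$ be the union of the open balls with centre $\gamma^0$ and radius $\delta(\gamma^0)$, over those $\gamma^0$ with $\delta(\gamma^0)\ge\delta$. These open sets increase as $\delta\to0$, and their union contains every $\gamma^0$ that defines a free pair. Choose $\delta$ with
$${\bf P}(\gamma^{(k)}\in\mathcal U_\delta)\ge1-2^{-k}.$$
We require that $R_{k+1}\ge\delta^{-C_1}$, and that $R_{k+1}$ be so large that $\|\gamma-\gamma^{(k)}\|_{C^{\nu_k}}\le\delta$ whatever the later choices are. This is possible because $\sum\langle m\rangle^{\nu_k-k}$ converges. By the Borel--Cantelli lemma, almost surely (\ref{8.3}) holds for all large $k$ and all $h$ with $h^{-C_1}\ge R_{k+1}$.

Fix such an $\omega$ for which the conclusion of Lemma \ref{wegner} also holds, and fix $I$. Define $k=k(h)$ by $R_{k+1}\le h^{-C_1}<R_{k+2}$, and let $K=K_{k(h)}$, which tends to infinity. Then $\log(1/\alpha(h))\lesssim KL$, so
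\begin{equation}\label{8.4}
\log^+\|M^{-1}\|\le CKL+\Xi_h .
\end{equation}
For any fixed $K'>j$ and small $h$ we have
$$D_K\le D_{K/2}\le D_{K'}\le\cP_{K'}+o(1).$$
Letting $K'\to\infty$ and using (\ref{8.3}), we obtain
\begin{equation}\label{8.5}
\langle|D_K-\cP|\rangle_{h,I}\to0,\qquad\langle D_{K/2}-D_K\rangle_{h,I}\to0 .
\end{equation}

Let $\theta(\lambda)$ be $(2\pi h)^{d-1}$ times the number of singular values of $M(\lambda)$ that do not exceed $h^K$. Then $D_{K/2}-D_K\ge K\theta/4$, and hence $\langle K\theta\rangle_{h,I}\to0$. On the other hand, by (\ref{8.4}),
$$0\le D_K-D_\infty\le\frac CL+\frac\theta L\log^+\|M^{-1}\|\le\frac CL+CK\theta+C\,\Xi_h .$$
Together with (\ref{8.5}) and Lemma \ref{wegner}, this gives $\langle|D_\infty-\cP|\rangle_{h,I}\to0$. The theorem now follows from Proposition \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The maximizers in (\ref{1.3}) at $s=0$ are the flows with $p_1+p_2=1$. By weak$^*$ compactness and upper semicontinuity, $-\cP'(0+)$ is the minimum of $\int_B(p_1\ell_1+p_2\ell_2)$ over these flows. When $p_2=1-p_1$, equation (\ref{1.2}) says exactly that $p_1$ is invariant under $\kappa_2^{-1}\kappa_1$. We may then replace $\ell_i$ by $\bar\ell_i$, and the minimum is $\int_B\min(\bar\ell_1,\bar\ell_2)$. It is positive because $\ell_i>0$.
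\end{proof}

\end{document}
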